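\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\title{Normally hyperbolic surfaces for all words of homoclinic loops
near a strong resonance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the nearly integrable system
\[
H_\eps(\theta,p,t)=H_0(p)+\eps H_1(\theta,p,t),\qquad
\theta\in\T^n,\ p\in B^n,\ t\in\T,
\]
near a resonance of multiplicity $n\ge2$, where the slow system has a saddle
with finitely many homoclinic loops. We prove that every itinerary along the
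loops, periodic or not, is carried by an immersed normally hyperbolic surface
that crosses the critical energy level. The range of energies, the hyperbolic
rates and the threshold for $\eps$ do not depend on the itinerary. The
non-degeneracy conditions we use are also necessary. The surfaces are
$C^\beta$ for $\beta$ below the spectral ratio of the saddle, and this bound is
sharp. The cylinder of a primitive word of length $k$ is embedded down to the
slow energy $Ck\sqrt\eps$.

The proof combines a symplectic construction of the invariant splitting, an
energy inequality that confines orbits in the center direction, and isolating
blocks.
\end{abstract}

\section{Introduction}

The problem of Arnold diffusion \cite{Ar} asks whether the actions $p$ of
$H_\eps$ can drift by an amount independent of $\eps$. The usual strategy is
to follow resonances, using normally hyperbolic cylinders that lie along them
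\cite{BKZ}. This paper concerns the cylinders near a point where resonances
meet.

\subsection{Strong resonances and slow mechanical systems}

Suppose that $\omega=\partial H_0(p_*)$ is rational, and let $q$ be the least
positive integer with $q\omega\in\Z^n$. In an $O(\sqrt\eps)$-neighborhood of
$p_*$, after rescaling, $H_\eps$ is an $O(\sqrt\eps)$ time-dependent
perturbation of
\begin{equation}\label{slow}
\begin{gathered}
H^s(\varphi,I)=\tfrac12\langle\partial^2H_0(p_*)I,I\rangle-U(\varphi),\\
U(\varphi)=-\frac1q\int_0^qH_1(\varphi+t\omega,p_*,t)\,dt .
\end{gathered}
\end{equation}
Here $\varphi$ lies on the slow torus $\T^s=\R^n/(\Z^n+\Z\omega)$; see Section
\ref{sec:slow}. If $H_0$ is strictly convex, a non-degenerate minimum of $U$
is a saddle of $H^s$. We subtract a constant so that its energy is zero.
Periodic orbits of small energy can then be found along cyclic words in the
homoclinic loops of the saddle.

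\subsection{Simple and non-simple cylinders}

For $n=2$, Kaloshin and Zhang \cite{KZ1} proved that a loop and its time
reversal lie in a $C^1$ normally hyperbolic surface that crosses the zero
level. For a longer word they obtained a cylinder over the energies $[e,E_0]$,
$e>0$. It persists when $\eps$ is small in terms of $e$ and of the word. They
also expected the invariant manifolds of these cylinders to intersect
transversally.

These cylinders were used for diffusion in \cite{KZ2}. Marco \cite{Ma}
constructed chains of cylinders with heteroclinic connections for $n=2$. Cheng
\cite{Ch} lowered $e$ to $\eps^d$, for some small $d>0$.

The closest result to ours is due to Cheng and Zhou \cite{CZ}. They treat one
fixed word for a mechanical system in any dimension. They assume that the
eigenvalues are simple and non-resonant, and that the potential has a
smoothness depending on them. They also assume that a power of the word lifts
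to a simple closed curve in a finite covering of the torus. In that covering
they obtain a $C^1$ normally hyperbolic cylinder with holes that crosses the
zero level. We borrow from them the idea of separating the sheets in a
covering, but our covering is that of a neighborhood of the loops.

Two other lines of work are related. The symbolic description of the
\emph{unperturbed} orbits near the loops, in each energy level, is due to
Turaev and Shilnikov \cite{TS,Tu}. Smooth center manifolds were built for a
homoclinic loop by Shashkov and Turaev \cite{ShT} and Sandstede \cite{Sa}, and
for compact partially hyperbolic sets without strong connections by Bonatti and
Crovisier \cite{BC}. A single finite word is within reach of \cite{BC} once
Proposition \ref{split} below is known, but the size of the surface and of the
allowed perturbation would then depend on the word. Here we treat all words,
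finite or infinite, with one set of constants.

\subsection{Loops and diagrams}

Let $M=\T^s\times\R^n$, with its flat metric and standard symplectic form
$\Omega$. Let $H\in C^{r+1}(M)$, where $r\ge2$ is an integer; $H$ need not be
mechanical. Denote its vector field by $X$ and its flow by $\phi_t$. Let $O$
be an equilibrium with $H(O)=0$, let $\gamma_1,\dots,\gamma_m$ be distinct
orbits homoclinic to $O$, and put $K=\{O\}\cup\bigcup_i\gamma_i$. Our
hypotheses are as follows.
\begin{enumerate}
\item[A1.] $DX(O)$ has simple real eigenvalues $\pm\lambda$, $\lambda>0$. The
smallest modulus $\mu$ of the real parts of the other eigenvalues satisfies
$\mu>\lambda$.
\end{enumerate}
Let $s,u$ be coordinates along the eigenvectors of $-\lambda,\lambda$, chosen
so that the quadratic part of $H$ on their plane is $\lambda su$.
\begin{enumerate}
\item[A2.] The direction of $\dot\gamma_i(t)$ tends to the $u$-axis as
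$t\to-\infty$, and to the $s$-axis as $t\to+\infty$.
\item[A3.] $TW^s(O)\cap TW^u(O)=\R X$ along each $\gamma_i$.
\end{enumerate}
The \emph{exit sign} $a$ of a loop is the sign of $u$ as $t\to-\infty$. Its
\emph{entry sign} $b$ is the sign of $s$ as $t\to+\infty$.

A \emph{diagram} $\Gamma$ is a finite or countable directed graph whose edges
are labeled by loops, subject to one rule. Each vertex has exactly two outgoing
edges, with opposite exit signs, and exactly two incoming edges, with opposite
entry signs. Diagrams exist when both exit signs and both entry signs occur
among the loops. A \emph{circuit of sign $\pm$} is a closed or bi-infinite path
in which each edge $e$ is followed by the edge $e'$ with $a(e')=\pm b(e)$.
Every edge lies on exactly one circuit of each sign.

For the system \eqref{slow} with $H_0$ strictly convex, every periodic
itinerary of positive energy gives a diagram, as follows. The reversal
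$I\mapsto-I$ exchanges the two axes, preserves $H^s$, and fixes a line on which
$su<0$. Hence the reversed loop $\bar\gamma$ has $a(\bar\gamma)=-b(\gamma)$ and
$b(\bar\gamma)=-a(\gamma)$. We include the reversed loops in $K$. Let
$\sigma=(\sigma_1,\dots,\sigma_k)$ be a cyclic word with
$a(\sigma_{j+1})=b(\sigma_j)$. Take vertices $v_j$, $j\in\Z/k\Z$, join $v_j$ to
$v_{j+1}$ by $\sigma_j$, and join $v_{j+1}$ to $v_j$ by $\bar\sigma_j$. The
result is a diagram $\Gamma_\sigma$. Its positive circuits are $\sigma$ and its
reversal, and its negative circuits are the $k$ pairs $\sigma_j\bar\sigma_j$.

Replacing each edge of $\Gamma$ by a copy of its loop gives a space $K_\Gamma$
and a map $\pi:K_\Gamma\to K$. We thicken $K_\Gamma$ to a manifold $N_\Gamma$,
of width independent of $\Gamma$, so that $\pi$ extends to a local isometry
$N_\Gamma\to M$ (Section \ref{sec:geom}). Functions, forms and vector fields
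are pulled back to $N_\Gamma$ without change of notation.

\subsection{Formulation of the main results}

Let $Y(z,t)$ be a vector field on a fixed neighborhood of $K$, continuous in
$(z,t)$ together with its $z$-derivatives up to order $r$. We say that $Y$ has
\emph{size} $\nu>0$ if
\[
\|Y(\cdot,t)\|_{C^1}\le\nu,\qquad \|Y(\cdot,t)\|_{C^r}\le1
\qquad\text{for all }t .
\]
No bound on time derivatives is required. Fix a smooth $\chi:\R\to[0,1]$, equal
to $1$ on $[-1,1]$ and supported in $(-2,2)$, and consider
\begin{equation}\label{eq}
\dot z=X(z)+\chi\bigl(H(z)/E_0\bigr)\,Y(z,t).
\end{equation}
On $\{|H|\le E_0\}$ this is the equation $\dot z=X+Y$. Thus the invariant
manifolds of \eqref{eq} are weakly invariant for $X+Y$ in that region, in the
sense of \cite{KZ1}. Write $\Phi_{t',t}$ for the flow of \eqref{eq} from time
$t$ to time $t'$.

Given $\ell>0$, let $\sM_\Gamma(t)$ be the set of $z\in N_\Gamma$ with
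$|H(z)|<3E_0$ such that the solution through $z$ at time $t$ always stays at
distance less than $\ell$ from $K_\Gamma$. This family is invariant under
\eqref{eq}. For $Y=0$ we denote it by $\sM^0_\Gamma$.

\begin{thm}\label{main}
Assume A1--A3 and let $1<\beta<\min\{r,\mu/\lambda\}$. There are positive
constants $\ell,E_0,\nu_0,C,\lambda',\mu'$, with $\beta\lambda'<\mu'$, such
that the following hold for \textbf{every} diagram $\Gamma$ and every $Y$ of
size $\nu\le\nu_0$.
\begin{enumerate}
\item $\sM_\Gamma(t)$ is a symplectic $C^\beta$ surface embedded in
$N_\Gamma$. It carries a continuous invariant splitting
$E^s\oplus T\sM_\Gamma\oplus E^u$ such that, for $\tau\ge0$,
\begin{equation}\label{NH}
\begin{gathered}
\|D\Phi_{t+\tau,t}|E^s\|,\ \|D\Phi_{t-\tau,t}|E^u\|\le Ce^{-\mu'\tau},\\
\|D\Phi_{t\pm\tau,t}|T\sM_\Gamma\|\le Ce^{\lambda'\tau}.
\end{gathered}
\end{equation}
\item The zero level of $H$ in $\sM_\Gamma^0$ is $K_\Gamma$. For
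$0<|E|<3E_0$, the level $E$ consists of exactly one orbit for each circuit with
the sign of $E$. This orbit follows the circuit. If the circuit is finite, the
orbit is periodic and hyperbolic.
\item There are diffeomorphisms $\iota_t:\sM_\Gamma^0\to\sM_\Gamma(t)$,
continuous in $t$, with $|\iota_t(z)-z|\le C\nu$. As $\nu\to0$ they tend to the
inclusion in $C^1$, uniformly in $\Gamma$ and $t$.
\end{enumerate}
\end{thm}

The next theorem describes the images of these surfaces in $M$. A word is
\emph{primitive} if it is not a power of a shorter word.

\begin{thm}\label{second}
Suppose that a diagram exists. The constants in Theorem \ref{main} can be
chosen so that the following also hold.
\begin{enumerate}
\item There is a fixed neighborhood $\mathcal U$ of $K$ such that every
solution of $\dot z=X+Y$ staying in $\mathcal U$ for all time is the projection
of a solution in some $\sM_\Gamma(t)$.
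\item Let $v,v'$ be vertices of any two diagrams $\Gamma,\Gamma'$. The local
unstable manifold of $\sM_\Gamma(t)$ at $v$ and the local stable manifold of
$\sM_{\Gamma'}(t)$ at $v'$, both taken for \eqref{eq}, project to $C^\beta$
manifolds of dimension $n+1$. These meet transversally, and their intersection
contains a graph over a fixed disc about $O$ in the $(s,u)$-plane.
\item Suppose that a positive circuit of $\Gamma$ spells a primitive word of
length $k$. Let $\mathcal C\subset\sM^0_\Gamma$ be the annulus filled by its
periodic orbits. Then $\pi$ is injective on
$\iota_t(\mathcal C\cap\{H>Ck\nu\})$.
\end{enumerate}
\end{thm}

Neither the hypotheses nor the bound $\mu/\lambda$ can be relaxed.

\begin{thm}\label{sharp}
\begin{enumerate}
\item Let $O$ be any hyperbolic equilibrium and $\gamma$ a homoclinic orbit.
Suppose that $\gamma$, with its limit points, lies in an immersed invariant
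$C^1$ surface satisfying \eqref{NH} for $\phi_t$, with some $\lambda'<\mu'$.
Then A1 holds, and A2 and A3 hold for $\gamma$.
\item Let $n=2$, $H\in C^\infty$ and $\mu/\lambda\notin\Z$, and assume A1--A3.
If $\Gamma$ contains two different loops with the same entry sign, then
$\sM_\Gamma^0$ is not $C^\beta$ for any $\beta>\mu/\lambda$.
\end{enumerate}
\end{thm}

\begin{rmk}
For a word of length one, $\Gamma_\sigma$ has one vertex, $\pi$ is an
embedding, and we recover the simple loop cylinder of \cite{KZ1}. The
hypotheses there imply A1--A3, and their condition A4b is not needed. Its
$C^\beta$ smoothness for $\beta<\mu/\lambda$ is asserted in a remark in
\cite{KZ1}. For a word of length $k$, $\sM^0_{\Gamma_\sigma}$ is a cylinder
with $k$ holes, as in \cite{CZ}. We need no non-resonance or covering
condition, and $H\in C^3$ suffices. Part 2 of Theorem \ref{sharp} applies to
every two leaf cylinder of \cite{KZ1} with $H$ smooth and
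$\mu/\lambda\notin\Z$.
\end{rmk}

\begin{cor}\label{cor}
Let $H_0,H_1\in C^{r+2}$, let $H^s$ satisfy A1--A3, and let
$1<\beta<\min\{r,\mu/\lambda\}$. There are $E_0,\eps_0,C>0$ with the following
property. For all $0<\eps<\eps_0$ and all diagrams $\Gamma$, the system
$H_\eps$ has an immersed, weakly invariant, normally hyperbolic
three-dimensional $C^\beta$ manifold associated with $\Gamma$. It extends over
the whole range $|H^s|<E_0$. The part corresponding to a positive circuit that
spells a primitive word of length $k$ is embedded in the range
$Ck\sqrt\eps<H^s<E_0$.
\end{cor}

\begin{rmk}
In particular, one $\eps_0$ serves all the words in two loops, whatever their
homology classes. Our results are geometric. We do not show that the orbits
minimize action, and we do not construct diffusing orbits. The endpoint
$\beta=\mu/\lambda$ is left open.
\end{rmk}

\section{Geometry near the loops and the hyperbolic fixed point}\label{sec:geom}

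From now on, all constants and all symbols $O(\cdot)$, $o(\cdot)$ are uniform
in $\Gamma$, $Y$, $t$ and the base points. We begin with the linearized flow
along $K$.

\begin{prop}\label{split}
Over $K$ there is a continuous invariant splitting $E^s\oplus E^c\oplus E^u$.
The bundle $E^c$ is two-dimensional, contains $X$, and is the
$\Omega$-orthogonal complement of $E^s\oplus E^u$. At $O$ it is the
$(s,u)$-plane. For $\lambda<\lambda_1<\mu_1<\mu$ there is $C$ such that, for
$t\ge0$,
\[
\|D\phi_t|E^s\|,\ \|D\phi_{-t}|E^u\|\le Ce^{-\mu_1t},\qquad
\|D\phi_{\pm t}|E^c\|\le Ce^{\lambda_1t}.
\]
\end{prop}

\begin{proof}
We use the following consequence of the roughness of exponential dichotomies
\cite{Co}. Suppose $A(t)\to A_\infty$ as $t\to+\infty$, and $A_\infty$ has no
eigenvalue of real part $c$. Then the solutions of $\dot v=A(t)v$ that are
$O(e^{ct})$ form a subspace which converges to the spectral subspace
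$\{\operatorname{Re}<c\}$ of $A_\infty$. Every complementary space of solutions
converges to the spectral subspace $\{\operatorname{Re}>c\}$.

Apply this to the variational equation along a loop, with $c=-\mu_1$ and
$c=\lambda_1$. We get invariant subspaces $F^s\subset F^{cs}$ of dimensions
$n-1$ and $n+1$. The form $\Omega$ is constant on pairs of solutions, and
$\lambda_1<\mu_1$. So $\Omega(F^s,F^{cs})=0$, and by dimension
$F^{cs}=(F^s)^\Omega$. Similarly, at $-\infty$ we get $F^u$ and
$F^{cu}=(F^u)^\Omega$. By A2,
\[
TW^s=F^s\oplus\R X,\qquad TW^u=F^u\oplus\R X .
\]

Let $v\in F^s\cap F^{cu}$. It is $\Omega$-orthogonal to $F^u$, and also to $X$
because $TW^s$ is Lagrangian. Since $TW^u$ is Lagrangian, $v\in TW^u$. By A3,
$v\in\R X\cap F^s=\{0\}$. In the same way $F^u\cap F^{cs}=\{0\}$.

Put $E^s=F^s$, $E^u=F^u$ and $E^c=F^{cs}\cap F^{cu}$. Since $F^{cu}$ is
complementary to $F^s$, and $F^u$ to $F^{cs}$, all these spaces converge to the
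corresponding spectral subspaces as $t\to+\infty$. The same holds at $-\infty$.
So the splitting is continuous on $K$. In a norm adapted to $DX(O)$, the
required rates hold for the time-one map near $O$. Orbits in $K$ spend a
bounded time elsewhere, and the estimates follow.
\end{proof}

By A2, each closed loop is a $C^1$ arc of finite length. Give $K_\Gamma$ the
arclength distance $d$. At each vertex, the four half-edges are tangent to the
four different half-axes of the $(s,u)$-plane, and there are only finitely many
such configurations. Hence there is $\ell_0>0$ such that $d(p,p')\le\ell_0$
implies
\begin{equation}\label{tangent}
d(p,p')\le C|\pi p'-\pi p|,\qquad
\operatorname{dist}(\pi p'-\pi p,\,E^c_p)=o(d(p,p')).
\end{equation}
The second estimate follows by integrating the unit tangent, which lies in the
continuous bundle $E^c$.

To define $N_\Gamma$, take a copy of the ball $B(\pi p,\ell_1)\subset M$ for
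each $p\in K_\Gamma$. Identify points in the copies for $p$ and $p'$ if they
coincide in $M$ and $d(p,p')<\ell_0$. By \eqref{tangent}, this is an
equivalence relation for small $\ell_1$. The quotient is the manifold
$N_\Gamma$.

The \emph{chart at} $p\in K_\Gamma$ writes a nearby point as
$z=p+\xi+\eta^s+\eta^u$, with components in $E^c_p,E^s_p,E^u_p$. We put
$\eta=(\eta^s,\eta^u)$ and use the maximum of the norms of the components. If
$z$ is within $O(\delta)$ of both $p$ and $p'$, then \eqref{tangent} and
continuity of the splitting give
\begin{equation}\label{change}
\eta_{p'}(z)=\eta_p(z)+o(\delta)\qquad(\delta\to0).
\end{equation}
Since $X\in E^c$, the differential $dH(p)$ vanishes on $E^s_p\oplus E^u_p$.
Therefore
\begin{equation}\label{energy}
|H(p+\xi+\eta)-H(p+\xi)|\le C(|\xi|+|\eta|)\,|\eta| .
\end{equation}

Let $d(z)$ denote the distance from $z\in N_\Gamma$ to $K_\Gamma$. The next
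inequality controls the center direction. It uses the fact that all four
half-edges are present at every vertex.

\begin{lem}\label{confine}
If $d(z)$ is small and $p\in K_\Gamma$ is a nearest point to $z$, then
\[
d(z)^2\le C\bigl(|H(z)|+|\eta_p(z)|^2\bigr).
\]
\end{lem}

\begin{proof}
Otherwise there are points $z_j$, possibly for different diagrams, with nearest
points $p_j$ and $0<d_j=d(z_j)\to0$, such that $\eta_{p_j}(z_j)=o(d_j)$ and
$H(z_j)=o(d_j^2)$. After passing to a subsequence there are two cases.

Suppose $|X(p_j)|=O(d_j)$. Then $p_j$ is within $O(d_j)$ of a vertex. Dilate by
$1/d_j$ about this vertex. The four half-edges converge to the axes of the
$(s,u)$-plane. By \eqref{change}, a subsequence of the $z_j$ converges to a
point $(s_*,u_*)$ of that plane, at distance $1$ from the axes. Then
$H(z_j)/d_j^2\to\lambda s_*u_*\ne0$, a contradiction.

Suppose $|X(p_j)|/d_j\to\infty$. The vector $z_j-p_j$ is perpendicular to
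$X(p_j)$ and is within $o(d_j)$ of $E^c_{p_j}$. The form $\Omega$ is uniformly
non-degenerate on the planes $E^c$. Hence
$|dH(p_j)(z_j-p_j)|\ge c|X(p_j)|d_j$ for some $c>0$. So
$|H(z_j)|/d_j^2\to\infty$, again a contradiction.
\end{proof}

\section{Behavior of orbits staying near the loops}

Increasing $\beta$ slightly, we may assume that it is not an integer. Choose
$\lambda_1,\mu_1$ in Proposition \ref{split} with $\beta\lambda_1<\mu_1$. With
$C$ from that proposition, choose $T$ so large that $L=2Ce^{\lambda_1T}\ge1$
and $\alpha=2Ce^{-\mu_1T}$ satisfy
\begin{equation}\label{gap}
100\,\alpha\,(2L)^\beta\le1 .
\end{equation}
Next we choose $\ell$, then a small $\rho\ll\ell$, and we set $E_0=\rho^2$. The
number $\nu_0$ is chosen last. In particular, the second term of \eqref{eq} has
$C^1$ norm at most $\rho^2$. This term vanishes where $|H|\ge2\rho^2$. So for
every $h\ge2$ the region $|H|\le h\rho^2$ is invariant.

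Write $F$ for any of the maps $\Phi_{t+T,t}$.

\begin{lem}\label{map}
Let $\delta\ge\rho$; if $Y=0$, any $\delta>0$ is allowed. Let
$p,p'\in K_\Gamma$ with $|p'-\phi_T(p)|=O(\delta)$. For $|\zeta|=O(\delta)$, in
the charts at $p$ and $p'$,
\[
F(p+\zeta)=p'+c+\operatorname{diag}(B^c,B^s,B^u)\,\zeta+g(\zeta),
\qquad g(0)=0,
\]
where, as $\delta\to0$,
\[
\|(B^c)^{\pm1}\|\le L,\quad \|B^s\|,\|(B^u)^{-1}\|\le\alpha,\quad
\|Dg\|=o(1),\quad |c^s|,|c^u|=o(\delta).
\]
The same holds for $F^{-1}$, with $s$ and $u$ exchanged.
\end{lem}

\begin{proof}
The map $F$ is $O(\rho^2)$-close to $\phi_T$ in $C^1$. Take for the linear term
the block diagonal part of $D\phi_T(p)$. Its bounds, and the bound on $Dg$,
follow from Proposition \ref{split} and continuity of the splitting. Finally
$c=\phi_T(p)-p'+O(\rho^2)$, so \eqref{tangent} gives the bounds on $c^s,c^u$.
\end{proof}

Call a solution \emph{forward trapped} if $d(z(t))<\ell$ at all later times.
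Define \emph{backward trapped} in the same way, and call a solution
\emph{trapped} if it is both. Given a solution and an initial time $t$, put
$z_j=z(t+jT)$. Let $p_j$ be a nearest point of $K_\Gamma$ to $z_j$, and put
$\eta_j=\eta_{p_j}(z_j)$.

\begin{prop}\label{apriori}
There is $\ell>0$ with the following property. Fix $h\ge3$ and consider a
solution with $|H|\le h\rho^2$. The estimates below are for $\rho\to0$, with
constants depending on $h$.
\begin{enumerate}
\item If it is forward trapped and $|\eta_0^s|\le2\rho$, then for $j\ge0$
\[
d(z_j)=O(\rho),\qquad \eta_j^u=o(\rho),\qquad
|\eta^s_j|\le\alpha^j|\eta_0^s|+o(\rho).
\]
\item If it is trapped, then $d(z_j)=O(\rho)$ and $\eta_j=o(\rho)$ for all $j$.
If moreover $Y=0$ and $H=0$ on the solution, then it lies in $K_\Gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta=\max\{\rho,\sup_jd(z_j)\}\le\ell$. Lemma \ref{map} applies to
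$p_j,p_{j+1}$, with constants independent of $h$, and gives
\[
|\eta^s_{j+1}|\le\alpha|\eta^s_j|+o(\delta),\qquad
|\eta^u_j|\le\alpha|\eta^u_{j+1}|+o(\delta).
\]
Both sequences are bounded. Hence $\eta_j^u=o(\delta)$ and
$|\eta_j^s|\le\alpha^j|\eta_0^s|+o(\delta)$. By Lemma \ref{confine},
\[
\delta^2\le\rho^2+C\bigl(h\rho^2+|\eta_0^s|^2\bigr)+o(\delta^2).
\]
Choose $\ell$ so that the last term is at most $\delta^2/2$ whenever
$\delta\le\ell$. Then $\delta=O(\rho)$, which proves part 1.

For a trapped solution $j$ runs over $\Z$, and the term $\eta_0^s$ disappears.
If also $Y=0$ and $H=0$, use $\delta=\sup_jd(z_j)$. The same argument gives
$\delta^2\le\delta^2/2$, so $\delta=0$.
\end{proof}

\begin{lem}\label{cone}
Let $z_j,z_j'$, $0\le j\le J\le\infty$, come from two solutions of \eqref{eq}.
Suppose that all these points are within $O(\rho)$ of $K_\Gamma$ and have
$|\eta^u|\le2\rho$ in the chart of a nearest point. Suppose that $z_0,z_0'$ are
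within $O(\rho)$ of the same $p\in K_\Gamma$. Then, for small $\rho$, the
difference $\Delta=z'_0-z_0$ satisfies, in the chart at $p$,
\[
|\Delta^u|\le\max\{\tfrac14|\Delta^c|,\ \tfrac14|\Delta^s|,\ 5\rho\,2^{-J}\}.
\]
If one of the two solutions is taken with $Y=0$ instead, the same holds with a
term $C\nu$ added inside the maximum.
\end{lem}

\begin{proof}
In the second case the two time-$T$ maps differ by at most $C\nu$; in the first
case read $0$ for $C\nu$. Suppose that
\begin{equation}\label{incone}
|\Delta^u|>\max\{\tfrac14|\Delta^c|,\ \tfrac14|\Delta^s|,\ C\nu\}.
\end{equation}
By Lemma \ref{map}, the difference $\Delta_1=z_1'-z_1$ satisfies, in the chart
at $p_1$,
\[
|\Delta_1^u|\ge|\Delta^u|/(2\alpha),\qquad
|\Delta_1^c|,|\Delta^s_1|\le6L|\Delta^u| .
\]
By \eqref{gap}, $\Delta_1$ satisfies \eqref{incone} and
$|\Delta_1^u|\ge2|\Delta^u|$. By \eqref{change}, $|\Delta_1^u|\le5\rho$, and so
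$|\Delta_1|\le20\rho$. The step can therefore be repeated with constants that
do not grow. After $J$ steps we obtain $2^J|\Delta^u|\le5\rho$.
\end{proof}

\section{Isolating blocks and existence of invariant graphs}

For a constant $A\ge1$ and $p\in K_\Gamma$, define
\begin{gather*}
\mathcal D_p=\{\xi\in E^c_p:\ |\xi|<A\rho,\ |H(p+\xi)|<A\rho^2\},\\
V_p=\{p+\xi+\eta:\ \xi\in\mathcal D_p,\ |\eta|\le\rho\}.
\end{gather*}
By \eqref{energy}, $|H|\le h\rho^2$ on $V_p$, for some $h=h(A)\ge3$. The proof
below is an isolating block argument in the manner of Conley and McGehee
\cite{McG}. At each step, Lemma \ref{confine} supplies the center of the next
block.

\begin{prop}\label{graphs}
Fix $A$ and let $\rho$ be small. At any time $t$, the forward trapped points of
$V_p$ form a graph $\eta^u=w^u(\xi,\eta^s)$ over
$\mathcal D_p\times\{|\eta^s|\le\rho\}$. Likewise, the backward trapped points
form a graph $\eta^s=w^s(\xi,\eta^u)$. Both functions are $o(\rho)$ and have
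Lipschitz constant at most $1/4$.

The trapped points form a graph $\eta=w(\xi)$ over $\mathcal D_p$. If $w^0$ is
the function for $Y=0$, then $|w-w^0|\le C\nu$.
\end{prop}

\begin{proof}
Let $A_1\ge A$ be a constant to be chosen. By a \emph{disc at $p$} we mean the
graph of a $1$-Lipschitz map $\eta^u\mapsto(\xi,\eta^s)$, defined for
$|\eta^u|\le\rho$, on which
\[
|\xi|\le A_1\rho,\qquad|\eta^s|\le\rho,\qquad|H|\le h\rho^2 .
\]
We claim that the image under $F$ of a disc $S$ contains a disc.

Let $p'$ be any point of $K_\Gamma$ within $O(\rho)$ of $\phi_T(p)$.
Parametrize $S$ as $p+\zeta(\eta^u)$. For $|y|\le\rho$, the equation
$\eta^u_{p'}(F(p+\zeta))=y$ reads
\[
\eta^u=(B^u)^{-1}\bigl(y-c^u-g^u(\zeta(\eta^u))\bigr).
\]
By Lemma \ref{map}, the right side is a contraction of the $\rho$-ball into
itself. Its fixed point is $2\alpha$-Lipschitz in $y$. So $F(S)$ contains a
graph over $|y|\le\rho$ in the chart at $p'$, with slope at most
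$2\alpha(L+o(1))\le1$. On this graph $|\eta^s|\le\alpha\rho+o(\rho)\le\rho/2$
and $|H|\le h\rho^2$.

It remains to choose $p'$ so that $|\xi|\le A_1\rho$. First take
$p'=\phi_T(p)$, and let $z_*$ be the point of the graph with $y=0$. Now replace
$p'$ by a nearest point to $z_*$. By \eqref{change},
$|\eta_{p'}(z_*)|\le\rho$. By Lemma \ref{confine},
$|z_*-p'|\le C\sqrt{h+1}\,\rho$, with $C$ independent of $A_1$. The graph
constructed for this $p'$ passes through $z_*$ and has slope at most $1$. It is
therefore a disc if $A_1$ is large in terms of $h$. This proves the claim.

For fixed $(\xi,\eta^s)$, the fiber $|\eta^u|\le\rho$ of $V_p$ is a disc.
Iterating the claim gives a nested sequence of non-empty compact subsets of this
fiber. A point in their intersection stays within $O(\rho)$ of $K_\Gamma$, so
it is forward trapped.

By Proposition \ref{apriori}, any two forward trapped points of $V_p$ have
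$\eta^u=o(\rho)$ and satisfy the hypotheses of Lemma \ref{cone} with
$J=\infty$. This gives uniqueness in each fiber and the Lipschitz bound. Time
reversal gives $w^s$. For each $\xi$, the two graphs meet in exactly one point
$w(\xi)$, by the contraction principle. Finally, apply Lemma \ref{cone} in both
time directions to $\Delta=w(\xi)-w^0(\xi)$. It gives
$|\Delta|\le\max\{|\Delta|/4,C\nu\}$.
\end{proof}

\section{Smoothness of the invariant graphs}

We use the converse of Taylor's theorem \cite{Ca,Jo} in the following form. Let
$l<\beta<l+1$ with $l$ an integer, and let $w$ be a bounded map on an open
subset of a Euclidean space. Suppose that for each $x_0$ there is a polynomial
$P$ of degree at most $l$ with
\[
|w(x)-P(x)|\le C|x-x_0|^\beta\qquad\text{for }|x-x_0|\le\delta_1 .
\]
Then $w$ is $C^\beta$ and $P$ is its Taylor polynomial at $x_0$. The interior
$C^\beta$ norms are bounded in terms of $C$, $\delta_1$ and $\sup|w|$.

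\begin{prop}\label{smooth}
The functions $w^u$ (for $|\eta^s|<\rho/2$), $w^s$ (for $|\eta^u|<\rho/2$) and
$w$ are $C^\beta$. Their $C^\beta$ norms are bounded independently of
$\Gamma,p,t,Y$. Their first derivatives are $o(1)$ as $\rho\to0$.
\end{prop}

\begin{proof}
It suffices to treat $w^u$. The case of $w^s$ is symmetric, and $w$ is then
given by the implicit function theorem. In this proof the constants denoted by
$C$ may depend on $\rho$.

Take a point $z_0$ of the graph and its forward orbit $z_j$. Use the chart at
$p$ for $j=0$ and the chart at $p_j$ for $j\ge1$. Move the origin to $z_j$, and
write $x$ for the component in $E^c\oplus E^s$ and $y$ for the component in
$E^u$. By Proposition \ref{apriori} and \eqref{energy}, the $\rho^2$-ball about
$z_j$ lies in a box defined with a larger constant $A'$, independent of $j$ and
$\rho$. Apply Proposition \ref{graphs} with $A'$. In this ball the forward
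trapped points form a $\frac14$-Lipschitz graph $y=w_j(x)$, with $w_j(0)=0$.

Write the $j$-th map as $F=(f_j,g_j)$. These maps are uniformly bounded in
$C^r$. By Lemma \ref{map},
\[
\|\partial_xf_j\|\le L+o(1),\quad
\partial_yg_j=B^u_j+o(1),\quad
\|\partial_yf_j\|,\|\partial_xg_j\|=o(1).
\]
The image of a forward trapped point is forward trapped. So, for small $x$,
\begin{equation}\label{inv}
g_j(x,w_j(x))=w_{j+1}\bigl(f_j(x,w_j(x))\bigr).
\end{equation}

\emph{Step 1.} Let $l=\lfloor\beta\rfloor$, so that $l+1\le r$. We find
uniformly bounded polynomials $P_j=P_j^1+\dots+P_j^l$, with $P_j^i$ homogeneous
of degree $i$, that satisfy \eqref{inv} up to $O(|x|^{l+1})$. In the next two
formulas all derivatives are taken at the origin. In degree one the equation is
\[
P^1_j=(\partial_yg_j)^{-1}
\bigl[P^1_{j+1}(\partial_xf_j+\partial_yf_j\,P^1_j)-\partial_xg_j\bigr].
\]
The right side is a contraction of the set of sequences with
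$\sup_j\|P_j^1\|\le1$. Its fixed point is $o(1)$. In degree $2\le i\le l$ the
equation is
\[
(\partial_yg_j-P^1_{j+1}\partial_yf_j)\,P^i_j
=P^i_{j+1}\circ(\partial_xf_j+\partial_yf_j\,P^1_j)+R^i_j ,
\]
where $R^i_j$ is bounded and is determined by the terms of lower degree. The
operator on the left has an inverse of norm at most $2\alpha$. The linear map
inside $P^i_{j+1}$ has norm at most $2L$. Since $2\alpha(2L)^i<1$, there is a
unique bounded solution.

\emph{Step 2.} Put $e_j=w_j-P_j$ and $\Psi_j=g_j-P_{j+1}\circ f_j$. Work on a
ball of uniform radius on which $\|DP_j\|\le1$. There
$\partial_y\Psi_j=B_j^u+o(1)$, and
\[
\Psi_j(x,P_j(x))=O(|x|^{l+1}),\qquad \Psi_j(x,w_j(x))=e_{j+1}(x'),
\]
where $x'=f_j(x,w_j(x))$ satisfies $|x'|\le2L|x|$. Subtracting, we get
\[
|e_j(x)|\le2\alpha|e_{j+1}(x')|+C|x|^{l+1}.
\]
Hence the bounded function $G(\tau)=\sup_j\sup_{|x|\le\tau}|e_j(x)|$ satisfies
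\[
G(\tau)\le2\alpha\,G(2L\tau)+C\tau^\beta
\]
for all $\tau$ below a uniform constant. Since $2\alpha(2L)^\beta<1$, iteration
gives $G(\tau)\le C\tau^\beta$. Thus $P_0$ approximates $w^u$ to order $\beta$
at the arbitrary point $z_0$, and the converse of Taylor's theorem applies.
\end{proof}

\section{Normally hyperbolic surfaces}

\subsection{Proof of Theorem \ref{main}}

\emph{Part 1.} By Proposition \ref{apriori} and \eqref{energy}, we can fix
$A\ge4$ so that each point of $\sM_\Gamma(t)$ is interior to the box $V_p$ of a
nearest point $p$. In this box $\sM_\Gamma(t)$ is the part of the graph of $w$
where $|H|<3\rho^2$. So it is a $C^\beta$ surface. It is symplectic because
$Dw=o(1)$ and $E^c$ is symplectic.

By Lemma \ref{map}, along a solution in $\sM_\Gamma$ the differential $DF$ maps
the cone $|\zeta^u|\ge\max\{|\zeta^c|,|\zeta^s|\}$ strictly into itself. It
expands the vectors of this cone by at least $1/(2\alpha)$. The differential
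$DF^{-1}$ does the same for the stable cone. The tangent planes of $\sM_\Gamma$
are invariant, and $DF^{\pm1}$ stretches their vectors by at most $2L$. The
standard cone criterion (see \cite{HPS}) gives the splitting and \eqref{NH},
with $e^{\lambda'T}=2L$ and $e^{-\mu'T}=2\alpha$. By \eqref{gap},
$\beta\lambda'<\mu'$.

\emph{Part 2.} The statement about the zero level is contained in Proposition
\ref{apriori}. On each loop fix a point and a small flat section through it,
spanned by $E^s$, $E^u$ and a line of $E^c$ transverse to $X$. This gives a
section $\Sigma_e\subset N_\Gamma$ for each edge $e$. The function $H$ has
non-zero derivative along that line. By Propositions \ref{graphs} and
\ref{smooth} and by \eqref{energy}, $\Sigma_e\cap\sM^0_\Gamma$ is a curve
parametrized by $H\in(-3E_0,3E_0)$. Let $z_e(E)$ be its point of energy $E$.

Solutions in $\sM^0_\Gamma$ stay within $O(\rho)$ of $K_\Gamma$. Away from the
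vertices they therefore run along the edges in the positive direction. If
$E\ne0$ they cannot remain near a vertex in either direction of time, because
$W^s(O)$ and $W^u(O)$ have zero energy. So the orbit of $z_e(E)$ next crosses a
section $\Sigma_{e'}$. By continuity, $e'$ depends only on $e$ and the sign of
$E$.

To identify $e'$, let $E\to0$. At the terminal vertex of $e$, the surface is
tangent to the $(s,u)$-plane, and $H=\lambda su+o(s^2+u^2)$ on it. The four
half-edges cut a small disc of the surface into four sectors. On each sector
$H$ does not vanish, and has the sign that $su$ has on the corresponding
quadrant. The orbit enters the sector adjacent to $e$ on which $H$ has the sign
of $E$. It leaves along the other side of that sector. Hence
$a(e')=\operatorname{sgn}(E)\,b(e)$.

Each section has exactly one point of energy $E$. So orbits correspond
bijectively to circuits, and finite circuits give periodic orbits. These are
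hyperbolic in their energy levels by \eqref{NH}.

\emph{Part 3.} The function $w-w^0$ is $O(\nu)$ in $C^0$ and bounded in
$C^\beta$, with $\beta>1$. By interpolation it tends to zero in $C^1$,
uniformly as $\nu\to0$. Choose a smooth field $\mathcal N$ of $(2n-2)$-planes
near $K$, close to $E^s\oplus E^u$ along $K$. Small discs in the planes
$z+\mathcal N_z$, $z\in\sM^0_\Gamma$, form a tubular neighborhood of uniform
width. The surfaces $\sM_\Gamma(t)$ and $\sM_\Gamma^0$ coincide where
$|H|\ge2E_0$, since the perturbation vanishes on these invariant levels. So for
small $\nu_0$ the surface $\sM_\Gamma(t)$ is a section of the tubular
neighborhood. This section is $\iota_t$. \qed

\subsection{Proof of Theorem \ref{second}}

\emph{Part 1.} Outside $B(O,\ell/4)$ the set $K$ consists of disjoint compact
arcs on which $X\ne0$. Take $\mathcal U\subset\{|H|<E_0\}$ thin and $\nu_0$
small. Then a solution in $\mathcal U$ alternates between stays in
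$B(O,\ell/2)$ and trips along a whole loop, at distance less than $\ell/2$ from
it. Its trips define a directed labeled path, which may be infinite, finite, or
a single vertex.

At each vertex of the path, attach the missing incoming and outgoing edges,
with a new vertex at the other end of each. Repeat at the new vertices, and so
on. This is possible because all signs occur, and it produces a diagram
$\Gamma$. The solution lifts along the path to a trapped solution of \eqref{eq}
in $N_\Gamma$.

\emph{Part 2.} The charts at $v$ and $v'$ both project to the chart at $O$. The
two local manifolds are the graph of $w^s$ for $\Gamma$ and the graph of $w^u$
for $\Gamma'$, restricted to $|\eta|<\rho/2$ and $|H|<E_0$. Both functions are
$o(\rho)$ and $\frac14$-Lipschitz. Hence the graphs meet transversally, at
exactly one point over each $\xi$ with $|\xi|\le c\rho$, for a small constant
$c$.

We check that orbits on the graph of $w^u$ do converge to $\sM_{\Gamma'}$; the
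case of $w^s$ is symmetric. Let $z_j$ be such an orbit. Using a larger box at
$p_j$, let $z_j'$ be the trapped point with the same $\xi$ as $z_j$. Put
$\Delta=z_j'-z_j$. Both points are forward trapped, so
$|\Delta^u|\le|\Delta^s|/4$. Lemma \ref{cone}, applied backward for $j$ steps,
gives $|\Delta^s|\le\max\{|\Delta^u|/4,5\rho2^{-j}\}$. Thus
$|\Delta|\le5\rho2^{-j}$. Since $|H(z_j)|\le2E_0$, the point $z_j'$ belongs to
$\sM_{\Gamma'}(t+jT)$ for large $j$.

\emph{Part 3.} Let $z(t)\in\sM_\Gamma(t)$ be a solution that starts in
$\iota_{t_0}(\mathcal C\cap\{H>Ck\nu\})$. Choose $C_1\ge1$ so that
$H(z(t))>C_1\nu$ implies $H(\iota_t^{-1}z(t))>0$. The annulus $\mathcal C$ is a
component of $\sM_\Gamma^0\cap\{H>0\}$. So, as long as $H(z(t))>C_1\nu$, the
path $\iota_t^{-1}z(t)$ stays in $\mathcal C$. The $k$ sections of the circuit
cut $\mathcal C$ into $k$ rectangles, arranged cyclically. The solution crosses
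sections only in the positive direction. During this time it therefore crosses
them in the order of the circuit.

We estimate the loss of energy between two crossings. By \eqref{eq},
\[
\Bigl|\frac d{dt}H(z(t))\Bigr|\le C\nu\,|X(z(t))| .
\]
The time spent outside a fixed small ball about $O$ is bounded. Inside the ball
write $z=z^-+z^+$, using the stable and unstable spaces of $DX(O)$ with adapted
norms. While $H>C_1\nu$ we have $|z|\ge c\sqrt\nu\gg\nu$. Hence, for almost
every $t$,
\[
\frac d{dt}\bigl(|z^+|-|z^-|\bigr)\ge c|z|-C|z|^2-C\nu\ge\frac c2|z| .
\]
So the passage through the ball takes finite time, and $\int|X|\,dt\le C$ along
it. The loss between two crossings is thus at most $C_2\nu$. If the constant in
the statement is large in terms of $C_1,C_2$, the solution makes $k$
consecutive crossings while $H>C_1\nu$.

Now let two points of $\iota_{t_0}(\mathcal C\cap\{H>Ck\nu\})$ have the same
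image under $\pi$. Their solutions are lifts of one solution in $M$. They cross
sections at the same times and read the same $k$ labels. The $k$ cyclic shifts
of a primitive word are distinct, so the first crossing occurs on the same
section $\Sigma_e$. Since $\pi$ is injective on $\Sigma_e$, the two solutions
coincide. \qed

\subsection{Derivation of the slow system and proof of Corollary \ref{cor}}
\label{sec:slow}

Let $U$ be given by \eqref{slow}, and let $S(\varphi,t)$ solve
\[
\partial_tS=-U(\varphi)-H_1(\varphi+t\omega,p_*,t),
\]
with period $q$ and zero mean in $t$. Substitute
\[
\theta=\varphi+t\omega,\qquad
p=p_*+\sqrt\eps\,I+\eps\,\partial_\varphi S,\qquad \tau=\sqrt\eps\,t .
\]
In the time $\tau$ the motion has Hamiltonian
\[
\frac{H_0(p)-H_0(p_*)-\omega\cdot(p-p_*)}{\eps}
+H_1(\varphi+t\omega,p,t)+\partial_tS=H^s+R .
\]
Since $H_0,H_1\in C^{r+2}$, Taylor's formula shows that $R$ is $O(\sqrt\eps)$
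in $C^{r+1}$ with respect to $(\varphi,I)$. This holds uniformly in time, for
bounded $I$. So its Hamiltonian vector field $Y$ has size $\nu=C\sqrt\eps$. The
fast dependence on $\tau$ is allowed in our theorems.

If $q>1$, the field $Y$ is defined on the $q$-fold covering
$\hat M=\T^n\times\R^n$ of $M$. We then use the fiber product
$N_\Gamma\times_M\hat M$. It is the thickening of a diagram that covers
$\Gamma$. The proof of Theorem \ref{main} uses $Y$ only through its pull-back
to the thickening, so it applies unchanged. The proof of part 3 of Theorem
\ref{second} shows that two points with the same image in $\hat M$ have the
same image in $N_\Gamma$. They are therefore equal in the fiber product.

The equation is invariant under $(\varphi,t)\mapsto(\varphi-\omega,t+1)$. This
map lifts to the fiber product, and it preserves the family of surfaces, by the
definition of that family. So the union of the surfaces over all times descends
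to the original extended phase space, with $t\in\T$. It is swept out from one
$C^\beta$ surface by a $C^r$ flow, and hence is a three-dimensional $C^\beta$
manifold. Theorems \ref{main} and \ref{second} give its remaining properties
whenever $C\sqrt\eps\le\nu_0$. \qed

\appendix
\section{Necessity of the hypotheses and optimal smoothness}

We prove Theorem \ref{sharp}.

\emph{Part 1.} At either limit point of $\gamma$, the estimates \eqref{NH} show
that the tangent plane is the spectral subspace of $DX(O)$ for
$|\operatorname{Re}|\le\lambda'$. The other eigenvalues have
$|\operatorname{Re}|\ge\mu'$. The spectrum is symmetric about both axes and
avoids the imaginary axis. So the two eigenvalues on this plane are real and
opposite, which is A1. It also follows that $\dim E^s=\dim E^u=n-1$.

Along $\gamma$ the vector $X$ is tangent both to the surface and to $W^s(O)$.
As $t\to+\infty$ its direction therefore tends to the intersection of their
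tangent spaces at $O$, which is the $s$-axis. The argument at $-\infty$ is the
same, and A2 follows.

Vectors in $E^s$ decay in forward time, so they are tangent to $W^s(O)$. By
dimension, $TW^s=E^s\oplus\R X$, and similarly $TW^u=E^u\oplus\R X$. The sum
$E^s\oplus\R X\oplus E^u$ is direct, and A3 follows.

\emph{Part 2.} We use the classical obstruction to the smoothness of weak
stable manifolds. The flow on $W^s(O)$ is a smooth planar node with eigenvalues
$-\lambda,-\mu$. It has no resonances, because $\mu/\lambda\notin\Z$. By
Sternberg's theorem \cite{St}, a non-resonant $C^\infty$ node is $C^\infty$
linearizable. So there are smooth coordinates $(s,u,y,y')$ near $O$, with axes
tangent to the eigendirections, in which $W^s(O)=\{u=y'=0\}$ locally and the
flow on it is $\dot s=-\lambda s$, $\dot y=-\mu y$.

In these coordinates the incoming part of $\gamma_i$ is the curve
$y=c_i|s|^{\mu/\lambda}$, $b_is>0$. Two different loops with the same entry
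sign have different constants $c_i$, so one of them has $c_i\ne0$. At the
terminal vertex of an edge with this label, $\sM^0_\Gamma$ is a graph
$(y,y')=w(s,u)$, and
\[
w(s,0)=\bigl(c_i|s|^{\mu/\lambda},\,0\bigr)\qquad\text{for }b_is>0 .
\]
This function is not $C^\beta$ at $s=0$ for any $\beta>\mu/\lambda$. \qed

\end{document}
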